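\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title[Criteria for Rational Ergodicity and Rational Weak Mixing]{Criteria for Rational Ergodicity and Rational Weak Mixing of Rank-One Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in terms of the cutting and spacer parameters, exactly which rank-one transformations are weakly rationally ergodic, rationally ergodic, boundedly rationally ergodic, or rationally weakly mixing. In particular, a rank-one transformation is rationally weakly mixing if and only if it is weakly rationally ergodic and its Cartesian square is ergodic. As applications, we separate all the notions of $\beta$-rational ergodicity and disprove a conjecture of Dai, Garcia, P\u{a}durariu and Silva on double ergodicity.
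\end{abstract}

\maketitle

\section{Definitions and Preliminaries}

Throughout, $T$ is an invertible, conservative, ergodic, measure-preserving transformation of a standard nonatomic $\sigma$-finite measure space $(X,\mathcal B,\mu)$, and null sets are ignored. For sets of positive finite measure and integers $k$ and $t\geq1$, put
\[
u_k(A,B)=\frac{\mu(A\cap T^kB)}{\mu(A)\mu(B)},\qquad u_k(F)=u_k(F,F),\qquad a_t(F)=\sum_{k=0}^{t-1}u_k(F).
\]
Following Aaronson \cite{Aa77}, we call $T$ {\bf weakly rationally ergodic} if there is a set $F$ of positive finite measure with
\begin{equation}\label{e:wre}
\frac1{a_t(F)}\sum_{k=0}^{t-1}\mu(A\cap T^kB)\to\mu(A)\mu(B)\qquad\text{for all measurable }A,B\subset F.
\end{equation}
We call $T$ {\bf rationally weakly mixing} \cite{Aa13} if $F$ can be chosen so that, for all such $A$ and $B$,
\begin{equation}\label{e:rwm}
\frac1{a_t(F)}\sum_{k=0}^{t-1}\bigl|\mu(A\cap T^kB)-\mu(A)\mu(B)u_k(F)\bigr|\to0.
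\end{equation}
When $t$ is restricted to an infinite set $\K\subset\N$, we say that these properties hold {\bf along $\K$}.

Write $S_t(f)=\sum_{k=0}^{t-1}f\circ T^k$. For $1<\beta\leq\infty$, we call $T$ {\bf $\beta$-rationally ergodic} \cite{AS} if, for some $F$ of positive finite measure, the functions $S_t(1_F)/a_t(F)$ are bounded in $L^\beta(F)$. The case $\beta=2$ is {\bf rational ergodicity} \cite{Aa77}, and the case $\beta=\infty$ is {\bf bounded rational ergodicity} \cite{Aa79}.

Three further properties will appear. The transformation $T$ is {\bf spectrally weakly mixing} if its $L^\infty$ eigenfunctions are constant. It is {\bf doubly ergodic} \cite{BFMS} if for any $A$ and $B$ of positive measure, some $k>0$ satisfies both $\mu(A\cap T^kA)>0$ and $\mu(B\cap T^kA)>0$. It is of {\bf zero type} if $u_k(F)\to0$ for one, and hence every, set $F$ of positive finite measure.

We will use the following results of Aaronson \cite[\S1, Proposition 0 and Theorem D]{Aa13}. Let $R_\K(T)$ be the collection of sets $F$ for which \eqref{e:wre} holds along $\K$, together with the null sets.
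\begin{enumerate}
\item[(A1)] A set $F$ of positive finite measure lies in $R_\K(T)$ if and only if $\{S_t(1_F)/a_t(F):t\in\K\}$ is uniformly integrable on $F$. The collection $R_\K(T)$ is $T$-invariant and closed under finite unions and measurable subsets, and $a_t(F)/a_t(F')\to1$ along $\K$ for any two non-null members $F,F'$.
\item[(A2)] If $T$ is rationally weakly mixing along $\K$, then it is spectrally weakly mixing and weakly rationally ergodic along $\K$, and \eqref{e:rwm} holds along $\K$ for every non-null $F\in R_\K(T)$.
\end{enumerate}

Dai, Garcia, P\u{a}durariu and Silva \cite{DGPS} proved that exponentially growing rank-one transformations with a bounded number of cuts are boundedly rationally ergodic. They also found one family of rank-one transformations that are rationally weakly mixing and several that are not. The growth hypothesis was removed by Aaronson, Kosloff and Weiss \cite{AKW} and by Bozgan, Sanchez, Silva, Stevens and Wang \cite{BSSSW}. The latter paper shows that every rank-one transformation is boundedly rationally ergodic along a subsequence (see also \cite{Da}), and, by a category argument, that some are not weakly rationally ergodic. For each $\beta>1$, Adams and Silva \cite{AS} constructed rank-one transformations that are weakly rationally ergodic but not $\beta$-rationally ergodic. These results provide sufficient conditions and examples. Our aim is to give conditions that are both necessary and sufficient, with no restriction on the cuts or the spacers.

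There are two main results. In Section~\ref{S:re} we show that a rank-one transformation is weakly rationally ergodic exactly when, after a summable proportion of subcolumns is discarded, the normalized counts of nearby subcolumns are uniformly integrable. It is $\beta$-rationally ergodic exactly when these counts can be made bounded in $L^\beta$ (Theorem~\ref{T:re}). In Section~\ref{S:rwm} we show that a rank-one transformation is rationally weakly mixing exactly when it is weakly rationally ergodic and $T\times T$ is ergodic, and we express the last condition through the parameters (Theorem~\ref{T:rwm}). The sufficiency here holds for all transformations. Section~\ref{S:de} decides which of the almost steep transformations of \cite{DGPS} are doubly ergodic; those conjectured there to be doubly ergodic turn out not to be. In Section~\ref{S:ex} we show that the notions of $\beta$-rational ergodicity are all different, even among rationally weakly mixing transformations.

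\subsection{Rank-One Transformations (Basics)}

A rank-one transformation is built from a sequence of {\bf columns} $C_n$. The column $C_n$ is a stack of $h_n$ disjoint intervals of equal length, its {\bf levels}, at {\bf heights} $0,\dots,h_n-1$, and $T$ translates each level except the top one onto the next. We start from the single level $I=[0,1)$. To form $C_{n+1}$, we divide $C_n$ into $r_n\geq2$ subcolumns of equal width, put $s_{n,k}\geq0$ new levels ({\bf spacers}) on the $k$-th subcolumn for $0\leq k<r_n$, and stack the results in order. The space $X$ is the union of the columns. Every set of finite measure can be approximated by unions of levels of $C_n$ as $n\to\infty$.

\subsection{Rank-One Transformations (Notation)}

We mostly follow \cite{DGPS}. Let $I_n$ be the bottom level of $C_n$ and let $N_n=r_0\cdots r_{n-1}$, so that $\mu(I_n)=1/N_n$. With $h_{n,k}=h_n+s_{n,k}$, the copies of $C_n$ inside $C_{n+1}$ begin at the heights
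\[
H_n=\Bigl\{\sum_{k<i}h_{n,k}:0\leq i<r_n\Bigr\}.
\]
If $J$ is a level of $C_j$ and $m\geq j$, then $J$ is a union of levels of $C_m$, and $D(J,m)$ denotes the set of their heights. Thus
\[
D(I_j,m)=H_j\oplus\cdots\oplus H_{m-1},
\]
and distinct elements of this set are at least $h_j$ apart. Put $M_n=\max D(I,n)$, and note that $M_n<h_n$.

A point $x\in I$ has {\bf digits} $x_n\in H_n$, defined by the requirement that its height in $C_m$ be $x_0+\cdots+x_{m-1}$ for all $m$. The digits identify $I$ with $\prod_nH_n$ under the product of the uniform measures. If $x,x'\in I$ differ in only finitely many digits, then $x'=T^kx$ with $k=\sum_n(x'_n-x_n)$. Every return of $x$ to $I$ is of this form, because the distance from almost every point to both ends of $C_m$ tends to infinity.

\section{Rational Ergodicity}\label{S:re}

Let $G\subset\Z$ be finite and nonempty, regarded as a probability space with the uniform measure. For $t\geq1$ and $g\in G$, put
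\[
c_{G,t}(g)=|\{g'\in G:|g-g'|<t\}|,\qquad \bar c_{G,t}=\frac1{|G|}\sum_{g\in G}c_{G,t}(g).
\]
The {\bf crowding function} of $G$ at scale $t$ is $\kappa_{G,t}=c_{G,t}/\bar c_{G,t}$. It has mean one and is at most $|G|$. A {\bf trimming} of a rank-one construction is a sequence of nonempty sets $G_n\subset H_n$ such that
\[
\sum_{n=0}^\infty\frac{|H_n\setminus G_n|}{r_n}<\infty.
\]

Three counting lemmas will let us compare ergodic sums with crowding functions. It is easier to count visits in both directions of time, so we set
\[
V^F_t=\sum_{|k|<t}1_F\circ T^k,\qquad v_t(F)=\int_FV_t^F\,d\mu=\sum_{|k|<t}\mu(F\cap T^kF).
\]
Then $S_t(1_F)\leq V_t^F$ and $\mu(F)^2a_t(F)\leq v_t(F)\leq2\mu(F)^2a_t(F)$. In the lemmas, $T$ is rank-one and $\Psi:[0,\infty)\to[0,\infty]$ is any nondecreasing function.

\begin{lemma}\label{L:cells}
Let a finite set $Y\subset\Z$ be partitioned into nonempty cells. Call two cells, possibly equal, neighbors if they contain points less than $t$ apart. If every cell has at most $L$ neighbors, then
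\[
\sum_{y\in Y}\Psi(c_{Y,t}(y))\leq L\sum_{\text{cells }Q}|Q|\,\Psi(L|Q|).
\]
\end{lemma}

\begin{proof}
Let $Q^*$ be a largest neighbor of $Q$. Then $|Q|\leq|Q^*|$, and $c_{Y,t}\leq L|Q^*|$ on $Q$. So the points of $Q$ contribute at most $|Q^*|\Psi(L|Q^*|)$. The map $Q\mapsto Q^*$ is at most $L$-to-one.
\end{proof}

\begin{lemma}\label{L:double}
For every measurable $F\subset I$ and every $t\geq1$,
\[
\int_F\Psi(V^F_{2t})\,d\mu\leq10\int_F\Psi(10\,S_t(1_F))\,d\mu.
\]
In particular, $v_{2t}(F)\leq100\,v_t(F)$.
\end{lemma}

\begin{proof}
Partition a finite set $Y\subset\Z$ by the intervals $[it,(i+1)t)$. At scale $2t$ each cell has at most five neighbors. At least half of the points $y$ of a cell $Q$ satisfy $|Y\cap[y,y+t)|\geq|Q|/2$. Lemma~\ref{L:cells} therefore gives
\[
\sum_{y\in Y}\Psi(c_{Y,2t}(y))\leq5\sum_Q|Q|\Psi(5|Q|)\leq10\sum_{y\in Y}\Psi\bigl(10\,|Y\cap[y,y+t)|\bigr).
\]
Now fix $m$ and the digits $x_m,x_{m+1},\dots$, and let $Y$ be the set of heights in $C_m$ of the points of $F$ with these digits. If such a point $x$ has height $y$, then $|Y\cap[y,y+t)|\leq S_t(1_F)(x)$. Also $c_{Y,2t}(y)=V^F_{2t}(x)$ once $m$ is large enough, depending on $x$. Divide the inequality by $N_m$, integrate over the fixed digits, and apply Fatou's lemma as $m\to\infty$. The last assertion is the case $\Psi(s)=s$.
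\end{proof}

\begin{lemma}\label{L:product}
Let $(G_n)$ be a trimming and let $E=\{x\in I:x_n\in G_n\text{ for all }n\}$. Then $\mu(E)>0$, and whenever $h_n\leq t\leq h_{n+1}$ we have
\begin{equation}\label{e:upper}
\int_E\Psi(V^E_t)\,d\mu\leq\frac{12}{|G_n|}\sum_{g\in G_n}\Psi\bigl(12N_nc_{G_n,t}(g)\bigr)
\end{equation}
and
\begin{equation}\label{e:size}
\frac{\mu(E)^2}{100}\,N_n\bar c_{G_n,t}\leq v_t(E)\leq144\,N_n\bar c_{G_n,t}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\mu(E)=\prod_i|G_i|/r_i>0$. Conditioned on $E$, the digits are independent and uniform on the sets $G_i$. Put $P=G_0\oplus\cdots\oplus G_{n-1}$. Then $P\subset[0,t)$ and $\mu(E)N_n\leq|P|\leq N_n$.

For $m>n$, let $Z=G_{n+1}\oplus\cdots\oplus G_{m-1}$ and $Y=P\oplus G_n\oplus Z$. Take as cells the nonempty sets
\[
P+\bigl(G_n\cap[it,(i+1)t)\bigr)+z,\qquad i\geq0,\ z\in Z,
\]
and call $z+it$ the anchor of this cell. The cell lies in $[z+it,z+it+2t)$, so the anchors of neighbors at scale $t$ are less than $3t$ apart. The elements of $Z$ are at least $h_{n+1}\geq t$ apart, and $it<h_{n+1}$ for every cell. Hence distinct cells with $i=0$ have anchors at least $t$ apart, and so do distinct cells with $i\geq1$. It follows that every cell has at most $6+6$ neighbors.

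The cell containing $p+g+z$, where $p\in P$ and $g\in G_n$, has at most $N_nc_{G_n,t}(g)$ elements. By Lemma~\ref{L:cells}, the average of $\Psi(c_{Y,t})$ over $Y$ is at most the right side of \eqref{e:upper}. Letting $m\to\infty$ as in the previous proof, and using $\mu(E)\leq1$, we obtain \eqref{e:upper}. The choice $\Psi(s)=s$ gives the upper bound in \eqref{e:size}.

For the lower bound, let $x\in E$. Changing the first $n$ digits arbitrarily and changing $x_n$ by less than $t$ moves $x$ fewer than $2t$ steps along its orbit. Thus $V^E_{2t}(x)\geq|P|\,c_{G_n,t}(x_n)$. Integrate over $E$ and use Lemma~\ref{L:double}.
\end{proof}

We can now prove the first main result. The harder direction is necessity, where a trimming has to be extracted from an arbitrary measurable set. A precursor of this step is the argument of Adams and Silva \cite[\S5]{AS}, who used the fact that no set of positive measure can avoid a sequence of independent crowded subcolumns whose proportions have divergent sum.

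\begin{theorem}\label{T:re}
Let $T$ be any rank-one transformation.
\begin{enumerate}[(a)]
\item $T$ is weakly rationally ergodic if and only if there is a trimming $(G_n)$ for which the family $\{\kappa_{G_n,t}:n\geq0,\ t\geq1\}$ is uniformly integrable.
\item For $1<\beta\leq\infty$, $T$ is $\beta$-rationally ergodic if and only if there is a trimming $(G_n)$ with $\sup_{n,t}\|\kappa_{G_n,t}\|_\beta<\infty$.
\item If $(G_n)$ is as in (a) and $F$ satisfies \eqref{e:wre}, then $a_t(F)/(N_n\bar c_{G_n,t})$ is bounded away from $0$ and $\infty$, uniformly over all $n$ and $h_n\leq t\leq h_{n+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We treat (a) and (b) together. Let $\Phi:[0,\infty)\to[0,\infty]$ be convex, with $\Phi(0)=0$, $\Phi(1)<\infty$ and $\Phi(s)/s\to\infty$. Call a family of nonnegative functions $f$ {\bf $\Phi$-bounded} if $\sup_f\int\Phi(f/\lambda)<\infty$ for some $\lambda>0$. By the theorem of de la Vall\'ee Poussin, uniform integrability is $\Phi$-boundedness for some $\Phi$. Boundedness in $L^\beta$ is $\Phi$-boundedness for $\Phi(s)=s^\beta$, where for $\beta=\infty$ we take $\Phi=0$ on $[0,1]$ and $\Phi=\infty$ elsewhere. In view of (A1), it is enough to prove for each $\Phi$ the equivalence of the following statements.
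\begin{enumerate}[(i)]
\item For some $F$ of positive finite measure, $\{S_t(1_F)/v_t(F):t\geq1\}$ is $\Phi$-bounded on $F$.
\item For some trimming, $\{\kappa_{G_n,t}:n\geq0,\ t\geq1\}$ is $\Phi$-bounded.
\end{enumerate}

Assume (ii), and let $E$ be as in Lemma~\ref{L:product}. For $h_n\leq t\leq h_{n+1}$, that lemma gives
\[
\int_E\Phi\Bigl(\frac{V^E_t}{\lambda v_t(E)}\Bigr)d\mu\leq\frac{12}{|G_n|}\sum_{g\in G_n}\Phi\Bigl(\frac{1200\,\kappa_{G_n,t}(g)}{\lambda\,\mu(E)^2}\Bigr).
\]
So (i) holds with $F=E$. In particular $E$ satisfies \eqref{e:wre}, and (c) follows from \eqref{e:size} and (A1).

Now assume (i). By (A1), property (i) passes to subsets of $F$ of positive measure, and it clearly passes to translates of $F$. We may therefore suppose that $F\subset I$. By Lemma~\ref{L:double}, the functions
\[
W_t=1_F\,V^F_{2t}/v_t(F)
\]
are $\Phi$-bounded, and hence uniformly integrable.

We first choose the trimming. Let $\alpha=\mu(F)$ and $\varepsilon=\alpha^2/8$. Let $f_n$ be the conditional expectation of $1_F$ on $I$ given $x_n,x_{n+1},\dots$. The differences $f_n-f_{n+1}$ are orthogonal, so $\sum_n\|f_n-f_{n+1}\|_2^2\leq1$. Moreover $f_n\to\alpha$ in $L^2$ by Kolmogorov's zero-one law. Write $f_n=f_n(g,y)$ and $f_{n+1}=f_{n+1}(y)$, where $g=x_n$ and $y=(x_{n+1},x_{n+2},\dots)$, and put
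\[
G_n=\Bigl\{g\in H_n:\int|f_n(g,y)-f_{n+1}(y)|^2\,dy\leq\varepsilon^2\Bigr\},\qquad E_n=\{x\in I:x_n\in G_n\}.
\]
By Markov's inequality, $\sum_n|H_n\setminus G_n|/r_n\leq\varepsilon^{-2}$. In particular $\mu(I\setminus E_n)\to0$. So there is an $n_0$ such that, for all $n\geq n_0$ and all $t$,
\[
|G_n|\geq\frac{r_n}2,\qquad\|f_{n+1}-\alpha\|_2\leq\varepsilon,\qquad\int_{F\setminus E_n}W_t\,d\mu\leq\frac14.
\]
Redefining $G_n=H_n$ for $n<n_0$, we obtain a trimming.

Fix $n\geq n_0$ and $h_n\leq t\leq h_{n+1}$. We next bound $v_t(F)$ from above. Separating the pairs of visits to $F$ in which one of the two points lies outside $E_n$, we get
\[
v_t(F)\leq v_t(E_n)+2\int_{F\setminus E_n}V^F_t\,d\mu\leq v_t(E_n)+\frac12v_t(F).
\]
Apply \eqref{e:size} to the trimming that replaces $H_n$ by $G_n$ and changes nothing else. This yields
\begin{equation}\label{e:normalizer}
v_t(F)\leq288\,N_n\bar c_{G_n,t}.
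\end{equation}

Finally we bound $V_{2t}^F$ from below. For $g\in G_n$, the function $f_n(g,\cdot)$ takes values in $[0,1]$ and is within $2\varepsilon$ of $\alpha$ in $L^2(dy)$. Hence
\[
\int f_n(g,y)f_n(g',y)\,dy\geq\alpha^2-4\varepsilon=\frac{\alpha^2}2\qquad(g,g'\in G_n).
\]
Let $x$ have digits $(g,y)$ from the $n$-th place on. Exactly $N_nf_n(g',y)$ points of $F$ have digits $(g',y)$ from the $n$-th place on, and if $|g-g'|<t$ they are all fewer than $2t$ steps from $x$. This count does not depend on the first $n$ digits of $x$. So for $g\in G_n$,
\begin{align*}
r_n\int_{F\cap\{x_n=g\}}V^F_{2t}\,d\mu&\geq N_n\sum_{g'\in G_n,\ |g-g'|<t}\ \int f_n(g,y)f_n(g',y)\,dy\\
&\geq\frac{\alpha^2}2N_nc_{G_n,t}(g).
\end{align*}
Together with \eqref{e:normalizer}, this says that the mean of $W_t$ on $\{x_n=g\}$ is at least $\alpha^2\kappa_{G_n,t}(g)/576$. By Jensen's inequality and $|G_n|\geq r_n/2$,
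\[
\frac1{|G_n|}\sum_{g\in G_n}\Phi\Bigl(\frac{\alpha^2\kappa_{G_n,t}(g)}{576\,\lambda}\Bigr)\leq2\int_F\Phi(W_t/\lambda)\,d\mu.
\]
The remaining crowding functions are uniformly bounded: $\kappa_{G_n,t}=1$ if $t\leq h_n$ or $t\geq h_{n+1}$, and $\kappa_{G_n,t}\leq r_n$ for $n<n_0$. This proves (ii).
\end{proof}

The theorem of \cite{DGPS,AKW,BSSSW} on bounded cuts corresponds to the trivial estimate $\kappa_{H_n,t}\leq r_n$. A bound on the ratios of the gaps in $H_n$ works equally well.

\begin{corollary}\label{C:gaps}
Suppose there is an integer $K$ such that for each $n$, either $r_n\leq K$ or $h_{n,k}\leq Kh_{n,l}$ for all $k,l\leq r_n-2$. Then $T$ is boundedly rationally ergodic.
\end{corollary}

\begin{proof}
Suppose the gaps between consecutive elements of $G$ lie in $[\delta,K\delta]$, and let $q=\lceil t/(K\delta)\rceil$. Then $\min(|G|,q)\leq c_{G,t}\leq\min(|G|,2Kq)$, so $\kappa_{G,t}\leq2K$. Apply Theorem~\ref{T:re} with $G_n=H_n$.
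\end{proof}

For lacunary constructions, which include the steep and almost steep ones of \cite{DGPS}, the hypothesis of bounded cuts cannot be weakened at all.

\begin{corollary}\label{C:lacunary}
Suppose that $g'\geq2g$ whenever $g<g'$ lie in the same $H_n$. Then $T$ is weakly rationally ergodic if and only if $\sup_n r_n<\infty$.
\end{corollary}

\begin{proof}
Only necessity remains to be shown. Let $(r_n)$ be unbounded and let $(G_n)$ be any trimming. Then $s=|G_n|$ is unbounded. For large $s$, list $G_n$ as $g_1<\cdots<g_s$, and put $m=\lceil\sqrt s\rceil$ and $t=g_{m+1}$. We have $c_{G_n,t}(g_i)\geq m$ for $i\leq m$, while all gaps above $g_{m+1}$ are at least $t$. Hence $s\,\bar c_{G_n,t}\leq(m+1)^2+s\leq3s$. So $\kappa_{G_n,t}\geq m/3$ on a set of probability $m/s\geq1/m$, which rules out uniform integrability.
\end{proof}

For instance, $H_n=\{0,h_n,2h_n,4h_n,\dots,2^nh_n\}$ gives an explicit rank-one transformation that is not weakly rationally ergodic, whatever the numbers $s_{n,r_n-1}$ may be. The criterion also settles the case of staircases. Call $T$ a {\bf staircase} if there are integers $z_n\geq h_n$ with $h_{n,k}=z_n+k$ for $0\leq k\leq r_n-2$. This includes the tower staircases and high staircases studied in \cite{BFMS,LS}.

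\begin{corollary}\label{C:stair}
A staircase is boundedly rationally ergodic if $\sup_nr_n/z_n<\infty$, and otherwise it is not weakly rationally ergodic.
\end{corollary}

\begin{proof}
The first statement follows from Corollary~\ref{C:gaps}. For the second, let $(G_n)$ be any trimming, and pass to a subsequence along which $r=r_n$ and $z=z_n$ satisfy $z=o(r)$. The elements of $H_n$ are $g_i=iz+\binom i2$ for $0\leq i<r$. We use the scale $t=r$.

For fixed $l\geq1$ we have $g_{i+l}-g_i\leq l(z+i+l)$. This is less than $r$ for at least $r/l-o(r)$ pairs $(g_i,g_{i+l})$, and the trimming destroys only $o(r)$ of them. Since $\sum1/l$ diverges, $\bar c_{G_n,r}\to\infty$. On the other hand, fix $\theta>0$. The gaps beyond index $\theta r/2$ are at least $\theta r/2$, so $c_{G_n,r}(g_i)\leq1+4/\theta$ when $i\geq\theta r$ and $r$ is large. Thus $\kappa_{G_n,r}\to0$ in probability. As these functions have mean one, they are not uniformly integrable.
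\end{proof}

\section{Rational Weak Mixing}\label{S:rwm}

Weak rational ergodicity together with spectral weak mixing does not imply rational weak mixing \cite{Aa16,DGPS}. We first show that the implication holds once spectral weak mixing is replaced by ergodicity of the Cartesian square. No rank assumption is needed. The proof adapts the familiar device of taking limits of off-diagonal joinings.

\begin{theorem}\label{T:square}
If $T$ is weakly rationally ergodic along $\K$ and $T\times T$ is ergodic, then $T$ is rationally weakly mixing along $\K$.
\end{theorem}

\begin{proof}
Fix a non-null $F\in R_\K(T)$ and measurable $A_0,B_0\subset F$. Let $\varepsilon_k$ be the sign of $\mu(A_0\cap T^kB_0)-\mu(A_0)\mu(B_0)u_k(F)$. Given a free ultrafilter $\mathcal U$ on $\K$, define
\[
\sigma(A,B)=\lim_{t\to\mathcal U}\frac1{a_t(F)}\sum_{k=0}^{t-1}\varepsilon_k\,\mu(A\cap T^kB)\qquad(A,B\in R_\K(T)).
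\]
Applying (A1) to $F\cup A\cup B$, we see that $|\sigma(A,B)|\leq\mu(A)\mu(B)$. Also, $\sigma$ is finitely additive in each variable, and $\sigma(TA,TB)=\sigma(A,B)$.

Any linear combination of the functions $1_{A\times B}$ can be rewritten over a grid of disjoint rectangles. Hence $\sigma$ defines a linear functional on their span, of norm at most one for the norm of $L^1(\mu\times\mu)$. The span is dense because the translates of $F$ cover $X$. So there is a unique $\phi\in L^\infty(\mu\times\mu)$ with $\sigma(A,B)=\int_{A\times B}\phi$. By uniqueness $\phi$ is $T\times T$-invariant, and so it equals a constant $c$.

The limit along $\mathcal U$ of the expression \eqref{e:rwm} for $A_0,B_0$ is therefore
\[
\sigma(A_0,B_0)-\frac{\mu(A_0)\mu(B_0)}{\mu(F)^2}\,\sigma(F,F)=c\,\mu(A_0)\mu(B_0)-c\,\mu(A_0)\mu(B_0)=0.
\]
Since $\mathcal U$ was arbitrary, \eqref{e:rwm} holds along $\K$.
\end{proof}

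For rank-one transformations there is a converse. For $j<n$, define a probability distribution on $\Z$ by
\[
\nu_{j,n}(k)=\frac{|D(I_j,n)\cap(k+D(I_j,n))|}{|D(I_j,n)|^2}.
\]
This is the law of the difference of two independent uniform elements of $H_j\oplus\cdots\oplus H_{n-1}$, so $\nu_{j,n}=\nu_{j,j+1}*\cdots*\nu_{n-1,n}$. For a probability distribution $\nu$ on $\Z$, put
\[
\Delta(\nu)=\sum_{k\in\Z}|\nu(k)-\nu(k+1)|.
\]
The function $\Delta$ is convex, and $\Delta(\nu*\nu')\leq\Delta(\nu)$.

The equivalence of (a) and (b) below is a total variation form of the descendant conditions for ergodicity of products in \cite{CFKLPSV,LS}. The main point is that (c) implies (a).

\begin{theorem}\label{T:rwm}
For any rank-one transformation $T$, the following are equivalent.
\begin{enumerate}[(a)]
\item $T\times T$ is ergodic.
\item For every $j$, $\Delta(\nu_{j,n})\to0$ as $n\to\infty$.
\item $T$ is rationally weakly mixing along $\{h_n\}$.
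\end{enumerate}
Moreover, $T$ is rationally weakly mixing if and only if these conditions hold and $T$ is weakly rationally ergodic. In particular, if $\sup_nr_n<\infty$, then $T$ is rationally weakly mixing if and only if $T\times T$ is ergodic.
\end{theorem}

\begin{proof}
For a $T\times T$-invariant set $E$, let $e_n(k)\in[0,1]$ be the proportion of $T^kI_n\times I_n$ that lies in $E$. By invariance, the proportion of $T^dI_n\times T^{d'}I_n$ that lies in $E$ is $e_n(d-d')$. If $E$ is not null, then products of two levels of a common column can be found in which the proportion of $E$ is arbitrarily close to one.

(b)$\Rightarrow$(a). Let $E$ be invariant and non-null. Splitting $I_j$ into levels of $C_n$ gives
\[
e_j(k)=\sum_l\nu_{j,n}(l)\,e_n(k+l).
\]
Hence $|e_j(k+1)-e_j(k)|\leq\Delta(\nu_{j,n})\to0$, and each $e_j$ is constant. By the same formula, the constant does not depend on $j$. It must then be one, so $E$ has null complement.

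(a)$\Rightarrow$(b). Since $\Delta(\nu_{0,n})\leq\Delta(\nu_{1,n})$, we may take $j\geq1$, so that $TI_j$ is a level of $C_j$. For $x,y$ in $C_n$, let $\phi_n(x,y)$ be the sign of $\nu_{j,n}(k)-\nu_{j,n}(k+1)$, where $k$ is the height of $x$ minus that of $y$. Let $\phi_n=0$ elsewhere. Then
\[
\Delta(\nu_{j,n})=N_j^2\int\phi_n\,\bigl(1_{I_j\times I_j}-1_{I_j\times TI_j}\bigr)\,d(\mu\times\mu).
\]
For almost every $(x,y)$ we have $\phi_n(Tx,Ty)=\phi_n(x,y)$ when $n$ is large. So every weak-$*$ limit point of $(\phi_n)$ in $L^\infty$ is invariant, and hence constant. The integrals therefore tend to zero.

(a)$\Rightarrow$(c). Let $\K=\{h_n\}$. During the times $|k|<h_n$, a point of $I$ visits every level of $C_n$ at least once and at most twice. Thus, as in \cite{BSSSW},
\begin{equation}\label{e:twice}
N_n\leq V^I_{h_n}\leq2N_n\quad\text{on }I.
\end{equation}
By (A1), $I\in R_\K(T)$, and Theorem~\ref{T:square} applies.

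(c)$\Rightarrow$(a). Again let $\K=\{h_n\}$, and let $J,J'$ be levels of some $C_j$. They are translates of a subset of $I$, so $F=I\cup J\cup J'$ lies in $R_\K(T)$ and $a_{h_n}(F)=O(N_n)$, by \eqref{e:twice} and (A1). By (A2), we may apply \eqref{e:rwm} on $F$ to the pairs $(J,J')$, $(J',J)$ and $(I,I)$. Since $u_{-k}(J,J')=u_k(J',J)$, this gives
\begin{equation}\label{e:levels}
\sum_{|k|<h_n}|u_k(J,J')-u_k(I)|=o(N_n).
\end{equation}
For an invariant set $E$, define
\[
\Lambda_n(E)=\frac1{N_n}\sum_{|k|<h_n}e_n(k)\,u_k(I).
\]
This is nonnegative and additive in $E$, and $\Lambda_n(X\times X)\leq2$ by \eqref{e:twice}.

Each pair $(d,d')\in D(J,n)\times D(J',n)$ with $d-d'=k$ gives a different level $T^dI_n$ contained in $J\cap T^kJ'$. So there are at most $N_n\mu(J\cap T^kJ')$ such pairs. Splitting $J\times J'$ into products of levels of $C_n$ and using \eqref{e:levels}, we find
\[
\frac{(\mu\times\mu)(E\cap(J\times J'))}{\mu(J)\mu(J')}\leq\frac1{N_n}\sum_{|k|<h_n}e_n(k)\,u_k(J,J')=\Lambda_n(E)+o(1).
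\]
The quantity $\Lambda_n(E)$ does not involve $J$ and $J'$. Hence $\liminf_n\Lambda_n(E)\geq1$ for every non-null invariant $E$, and there cannot be three disjoint such sets.

Suppose that $T\times T$ is not ergodic. Then its only nontrivial invariant sets are some $E$ and its complement. The map $T\times\mathrm{Id}$ commutes with $T\times T$, so it fixes or exchanges these two sets. Thus $\phi=1_E-1_{E^c}$ satisfies $\phi\circ(T\times\mathrm{Id})=\pm\phi$. By (A2), $T$ is spectrally weakly mixing, so $\phi(x,y)$ depends only on $y$. Being invariant, $\phi$ is then constant, which is a contradiction.

Finally, rational weak mixing implies (c) and weak rational ergodicity, and the converse is Theorem~\ref{T:square}. The statement on bounded cuts follows from Corollary~\ref{C:gaps}.
\end{proof}

Theorem~\ref{T:re}(a) and condition (b) together characterize rational weak mixing in terms of the sets $H_n$. Condition (b) can often be checked one stage at a time, using Mineka's criterion for sums of independent random variables \cite{Mi}. We include the short argument. Put
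\[
\omega_n=\sum_{k\in\Z}\min\bigl(\nu_{n,n+1}(k),\nu_{n,n+1}(k+1)\bigr).
\]

\begin{corollary}\label{C:mineka}
If $\sum_n\omega_n=\infty$, then $T\times T$ is ergodic. Consequently:
\begin{enumerate}[(a)]
\item If $\sup_nr_n<\infty$ and, for infinitely many $n$, two of $s_{n,0},\dots,s_{n,r_n-2}$ differ by exactly one, then $T$ is rationally weakly mixing.
\item A staircase with $r_n\geq3$ and $\sum1/r_n=\infty$ is rationally weakly mixing if and only if $\sup_nr_n/z_n<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $b$ be the uniform distribution on $\{0,1\}$, and let $m_n(k)$ be the $k$-th term of the sum defining $\omega_n$. Then $b*m_n\leq\nu_{n,n+1}$, and $b*m_n$ has mass $\omega_n$. Write each factor $\nu_{i,i+1}$ of $\nu_{j,n}$ as $b*m_i$ plus a nonnegative remainder, and expand. This bounds $\Delta(\nu_{j,n})$ by the expectation of $\Delta(b^{*\xi})$, where $\xi$ is the number of successes in independent trials with success probabilities $\omega_j,\dots,\omega_{n-1}$. Now $\xi\to\infty$ in probability, and $\Delta(b^{*l})=2^{1-l}\binom l{\lfloor l/2\rfloor}\to0$. So Theorem~\ref{T:rwm}(b) holds.

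In case (a) we have $\omega_n\geq r_n^{-2}$ infinitely often. In case (b) we have $\omega_n\geq(r_n-2)/r_n^2$, and we use Corollary~\ref{C:stair}.
\end{proof}

In particular, every transformation with $H_n=\{0,h_n,2h_n+1\}$ is rationally weakly mixing. This was proved in \cite[Theorem 6.1]{DGPS} when $h_{n+1}=3^ch_n$ for a fixed integer $c\geq2$. The general statement includes the infinite Chac\'on transformation of \cite{AFS}.

The converse of Theorem~\ref{T:square} fails without the rank-one hypothesis. As Aaronson observed (see \cite[\S6]{LS}), there are rationally weakly mixing Markov shifts whose Cartesian square is not conservative. In fact a Markov shift needs no condition beyond recurrence, irreducibility and aperiodicity. Call a recurrent renewal sequence $(u_k)$ {\bf smooth} if $\sum_{k<t}|u_k-u_{k+1}|=o(\sum_{k<t}u_k)$. A conservative ergodic Markov shift is rationally weakly mixing if and only if its renewal sequences are smooth \cite{Aa13}. The following consequence of Orey's theorem answers a question recorded in \cite{Aa16}.

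\begin{proposition}
Every aperiodic recurrent renewal sequence is smooth.
\end{proposition}

\begin{proof}
Write $u_k=p^{(k)}_{00}$ for an irreducible, aperiodic, recurrent Markov chain on a countable set. Orey's theorem \cite{Or} states that for any two initial distributions of such a chain, the $\ell^1$ distance between the distributions at time $m$ tends to zero. Hence $\delta_m=\sum_i|p^{(m)}_{0i}-p^{(m+1)}_{0i}|\to0$. Conditioning on the first visit to $0$ shows that $\sum_{k<t}p^{(k)}_{i0}\leq\sum_{k<t}u_k$ for every state $i$. Therefore
\[
\sum_{k<t}|u_{k+m}-u_{k+m+1}|\leq\sum_i\bigl|p^{(m)}_{0i}-p^{(m+1)}_{0i}\bigr|\sum_{k<t}p^{(k)}_{i0}\leq\delta_m\sum_{k<t}u_k.
\]
So $\sum_{k<t}|u_k-u_{k+1}|\leq m+\delta_m\sum_{k<t}u_k$ for every $m$. Since $\sum u_k=\infty$, the claim follows.
\end{proof}

\section{Relation to Double Ergodicity}\label{S:de}

Rational weak mixing implies double ergodicity \cite[Theorem 4.2]{DGPS}. As candidates for a counterexample to the converse, that paper introduces the {\bf almost steep} transformations. These have $r_n\geq3$ and $H_n=\{0=t_0<t_1<\cdots<t_{r_n-1}\}$, where, with $t_{r_n}=h_{n+1}$,
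\[
t_1=h_n,\qquad t_2=2h_n+1,\qquad t_{i+1}\geq4t_i\quad(2\leq i<r_n).
\]
When $\sum1/r_n<\infty$, it is shown in \cite[\S4]{DGPS} that $T$ is not rationally weakly mixing and that the double ergodicity condition holds for levels, and $T$ is conjectured to be doubly ergodic.

We study a wider class. Call $T$ {\bf sparse} if for each $n\geq1$ there is a $z_n>0$ such that $\{0,z_n,2z_n+1\}\subset H_n$ and the following holds: whenever $a,b,a',b'\in H_n$ and
\[
0<|(a-b)-(a'-b')|\leq2M_n+1,
\]
the pair $\{a,b\}$ is $\{0,z_n\}$ or $\{z_n,2z_n+1\}$. We call these two pairs {\bf special}.

\begin{lemma}\label{L:sparse}
Almost steep transformations are sparse, with $z_n=h_n$.
\end{lemma}

\begin{proof}
For $n\geq1$ we have $M_n=M_{n-1}+\max H_{n-1}\leq2\max H_{n-1}-1$, so $2M_n+1<h_n$. The nonnegative differences among $t_0,t_1,t_2$ are $0$, $h_n$, $h_n+1$ and $2h_n+1$. For $i\geq3$, the differences $t_i-t_l$ with $l<i$ are at least $h_n$ apart. They are also at least $3t_{i-1}$, whereas the differences among $t_0,\dots,t_{i-1}$ are at most $t_{i-1}$. So the only distinct elements of $H_n-H_n$ less than $h_n$ apart are $h_n$ and $h_n+1$, and their negatives. These arise only from the special pairs.
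\end{proof}

The negative statements in the next theorem use a highest-digit argument of the kind found in \cite{DGPS,LS}.

\begin{theorem}\label{T:sparse}
Let $T$ be sparse.
\begin{enumerate}[(a)]
\item $T$ is doubly ergodic if and only if $\sum1/r_n=\infty$.
\item $T\times T$ is ergodic if and only if $\sum1/r_n^2=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with an observation. Suppose that two finite sums $\sum_{i\geq1}(a_i-b_i)$ and $\sum_{i\geq1}(a_i'-b_i')$, with $a_i,b_i,a_i',b_i'\in H_i$, differ by exactly one. Then some $\{a_i,b_i\}$ is special. Indeed, let $i$ be the largest index with $a_i-b_i\neq a_i'-b_i'$. The earlier terms of each sum total at most $M_i$ in absolute value, so $|(a_i-b_i)-(a_i'-b_i')|\leq2M_i+1$.

(b) Since $z_n$ and $z_n+1$ lie in $H_n-H_n$, we have $\omega_n\geq r_n^{-2}$. So Corollary~\ref{C:mineka} gives one direction. If $\sum r_n^{-2}<\infty$, choose $j\geq1$ with $\sum_{i\geq j}4r_i^{-2}<1/2$. With probability at least $1/2$, two independent uniform elements of $D(I_j,n)$ have no special pair of digits. By the observation, their difference $k$ then has $\nu_{j,n}(k+1)=0$. Hence $\Delta(\nu_{j,n})\geq1/2$ for all $n>j$, and $T\times T$ is not ergodic by Theorem~\ref{T:rwm}.

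(a) If $\sum1/r_n<\infty$, then the set
\[
A=\{x\in I:x_0=0\text{ and }x_n\neq z_n\text{ for all }n\geq1\}
\]
has positive measure. By the observation, $\mu(A\cap T^kA)$ is never positive for two consecutive values of $k$. So double ergodicity fails for $A$ and $B=TA$.

Now let $\sum1/r_n=\infty$. We prove the following statement for every $d\geq1$.
\begin{enumerate}
\item[$(*_d)$] For all non-null $A,B$ there is a $k>0$ with $\mu(A\cap T^kA)>0$ and $\mu(B\cap T^{k+d}B)>0$.
\end{enumerate}
First take $d=1$. We may translate $A$ and $B$ separately, and so assume that $A'=A\cap B\cap I_j$ fills more than $3/4$ of $I_j$ for some $j\geq1$. Let $\mathbb P$ be the normalized measure on $I_j$. The digits $x_n$ with $n\geq j$ are independent under $\mathbb P$, so Bessel's inequality gives
\[
\sum_{n\geq j}\frac1{r_n}\sum_{g\in H_n}\bigl|\mathbb P(A'\mid x_n=g)-\mathbb P(A')\bigr|^2\leq1.
\]
As $\sum1/r_n=\infty$, there is an $n\geq j$ with $\mathbb P(A'\mid x_n=g)>1/2$ for every $g\in H_n$. The map $T^{g'-g}$ carries $I_j\cap\{x_n=g\}$ onto $I_j\cap\{x_n=g'\}$. Hence $\mu(A'\cap T^kA')>0$ for every $k\in H_n-H_n$, in particular for $z_n$ and $z_n+1$. This proves $(*_1)$.

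If $k$ is given by $(*_d)$, apply $(*_1)$ to $A\cap T^kA$ and $B\cap T^{k+d}B$ to obtain an integer $k'$. Then $k+k'$ satisfies $(*_{d+1})$. Finally, given non-null $A$ and $B$, choose $d\geq1$ so that $B'=B\cap T^{-d}A$ is non-null, and apply $(*_d)$ to $A$ and $B'$. Since $B'\cap T^{k+d}B'\subset B\cap T^kA$, the transformation is doubly ergodic.
\end{proof}

\begin{corollary}
An almost steep transformation is doubly ergodic if and only if $\sum1/r_n=\infty$, has ergodic Cartesian square if and only if $\sum1/r_n^2=\infty$, and is rationally weakly mixing if and only if $\sup_nr_n<\infty$. In particular, none of the transformations in \cite[Theorem 4.4]{DGPS} is doubly ergodic.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{L:sparse} and Theorem~\ref{T:sparse} with Corollary~\ref{C:lacunary} and Theorem~\ref{T:rwm}.
\end{proof}

Although the conjecture is false, the phenomenon it was meant to exhibit does occur. Doubly ergodic rank-one transformations with non-ergodic Cartesian square were constructed in \cite{BFMS,LS}, and by Theorem~\ref{T:rwm} none of them is rationally weakly mixing. The following family gives boundedly rationally ergodic examples. It also gives rationally weakly mixing rank-one transformations of zero type, whereas those of \cite{DGPS} are of positive type.

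\begin{theorem}\label{T:family}
For every sequence of integers $r_n\geq3$ tending to infinity, there is a sparse, boundedly rationally ergodic transformation of zero type with these cuts. For $r_n=n+3$ it is doubly ergodic but not rationally weakly mixing. For $r_n=\lfloor\sqrt n\rfloor+3$ it is rationally weakly mixing.
\end{theorem}

\begin{proof}
Let $\sigma_0=\sigma_1=\sigma_2=0$ and $\sigma_i=3^i$ for $i\geq3$. At stage $n$, write $r=r_n$ and $p_i=3^ri+\sigma_i$, and let $H_n=\{g_0,\dots,g_{r-1}\}$, where
\[
g_i=4h_np_i\quad(i\neq2),\qquad g_2=4h_np_2+1.
\]
With $z_n=4\cdot3^rh_n$, the first three elements are $0,z_n,2z_n+1$, and all gaps lie in $[z_n,2z_n]$. By Corollary~\ref{C:gaps}, $T$ is boundedly rationally ergodic.

Suppose that $|(g_a-g_b)-(g_{a'}-g_{b'})|\leq2M_n+1$. Since $2M_n+1<4h_n-2$, we have $p_a+p_{b'}=p_{a'}+p_b$. Comparing ternary expansions, we see that the multisets $\{a,b'\}$ and $\{a',b\}$ have the same sum and the same members greater than $2$. Hence
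\begin{equation}\label{e:sidon}
\{a,b'\}=\{a',b\},\quad\text{or these multisets are }\{0,2\}\text{ and }\{1,1\}\text{ in some order.}
\end{equation}
In the first case $g_a-g_b=g_{a'}-g_{b'}$, and in the second $\{g_a,g_b\}$ is special. So $T$ is sparse.

Now let $k>0$, and suppose that $x$ and $T^kx$ lie in $I$. Let $n$ be the last place at which their digits differ, and let $g_b$ and $g_a$ be their respective digits there. Then $|k-(g_a-g_b)|\leq M_n$ and $|g_a-g_b|>2M_n$, so $M_n<k\leq M_{n+1}$. Thus $n$ is determined by $k$ and tends to infinity with $k$. By \eqref{e:sidon} and $a\neq b$, the digit $x_n=g_b$ has at most three possible values for a given $k$. So $u_k(I)\leq3/r_n\to0$, and $T$ is of zero type. The last two assertions follow from Theorems~\ref{T:sparse} and~\ref{T:rwm}.
\end{proof}

\section{Examples with Prescribed Exponents}\label{S:ex}

By H\"older's inequality, the set of $\beta\in(1,\infty]$ for which a transformation is $\beta$-rationally ergodic has the form $(1,p)$ or $(1,p]$ with $1\leq p\leq\infty$. The examples of \cite{AS} show that $p$ can be less than any given number greater than one, for a weakly rationally ergodic transformation. We show that every such set occurs, including the empty set. As in \cite{AS}, we place a small, tightly packed group of subcolumns next to a large, thinly spread one.

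\begin{theorem}\label{T:exponents}
Let $\mathcal E$ be $(1,p)$ or $(1,p]$, where $1\leq p\leq\infty$. There is a rationally weakly mixing, infinite measure-preserving rank-one transformation that is $\beta$-rationally ergodic if and only if $\beta\in\mathcal E$.
\end{theorem}

\begin{proof}
For $\mathcal E=(1,\infty]$, use the last example of Theorem~\ref{T:family}. Otherwise, choose integers $\rho_\ell\geq\ell^2$, for $\ell\geq2$, so that $\rho_\ell/\ell^2\to\infty$ and
\[
\mathcal E=\Bigl\{\beta\in(1,\infty):\sup_\ell\,\ell^{\beta+1}/\rho_\ell<\infty\Bigr\}.
\]
For large $\ell$ we can round up $\ell^2\log\ell$ when $\mathcal E$ is empty, and take $2^\ell$ when $\mathcal E=(1,\infty)$. For $1<p<\infty$, we round up $\ell^{p+1}$ to get $(1,p]$ and $\ell^{p+1}/\log\ell$ to get $(1,p)$.

Let $P_\ell$ consist of the first $\rho_\ell$ terms of the sequence
\[
0,\ 1,\ \dots,\ \ell-1,\ 2\ell,\ 3\ell,\ 4\ell,\ \dots,
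\]
and call the first $\ell$ terms the cluster. At scale $\ell$, the function $c_{P_\ell,\ell}$ equals $\ell$ on the cluster and $1$ elsewhere, so its mean is at most $2$. Hence
\begin{equation}\label{e:big}
\kappa_{P_\ell,\ell}\geq\ell/2\quad\text{on a set of probability }\ell/\rho_\ell.
\end{equation}

For a general scale $t$, put $q=\lceil t/\ell\rceil$. All gaps are at most $2\ell$, so $c_{P_\ell,t}\geq\min(\rho_\ell,q/2)$. If $q/2\geq\rho_\ell$, then $\kappa_{P_\ell,t}=1$. Otherwise, let $U$ be the set of points of $P_\ell$ at distance less than $t$ from the cluster. Then $|U|\leq\ell+q$ and $c_{P_\ell,t}\leq2q+\ell\,1_U$, so $\kappa_{P_\ell,t}\leq4+(2\ell/q)1_U$. Considering $q\geq\ell$ and $q<\ell$ separately, we see that $(\kappa_{P_\ell,t}-6)^+$ is at most $2\ell$ and is nonzero at no more than $2\ell$ points. Thus, for all $t$ and $1\leq\beta<\infty$,
\begin{equation}\label{e:small}
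\bigl\|(\kappa_{P_\ell,t}-6)^+\bigr\|_\beta^\beta\leq(2\ell)^{\beta+1}/\rho_\ell.
\end{equation}

Divide the stages of the construction into infinitely many infinite classes, indexed by $\ell\geq1$. In class $1$ let $H_n=\{0,h_n,2h_n+1\}$, and in class $\ell\geq2$ let $H_n=h_nP_\ell$. A dilate of $P_\ell$ has the same family of crowding functions as $P_\ell$.

For $\beta=1$ the bound \eqref{e:small} tends to zero as $\ell\to\infty$, and within each class the crowding functions are bounded. So $\{\kappa_{H_n,t}\}$ is uniformly integrable. By \eqref{e:small}, it is also bounded in $L^\beta$ for each $\beta\in\mathcal E$. Theorem~\ref{T:re} shows that $T$ is weakly rationally ergodic, and $\beta$-rationally ergodic for $\beta\in\mathcal E$. The stages of class $1$ make $\sum\omega_n$ diverge, so $T$ is rationally weakly mixing by Corollary~\ref{C:mineka} and Theorem~\ref{T:square}.

Conversely, let $(G_n)$ be any trimming. Each class is infinite and $r_n$ is constant on it, so each class contains a stage with $G_n=H_n$. By \eqref{e:big}, the family $\{\kappa_{G_n,t}\}$ is unbounded in $L^\beta$ for every $\beta\in(1,\infty]\setminus\mathcal E$. By Theorem~\ref{T:re}, $T$ is not $\beta$-rationally ergodic for these $\beta$. In particular it is not boundedly rationally ergodic, so $\mu(X)=\infty$.
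\end{proof}

The same sets show that trimmings cannot be omitted from Theorem~\ref{T:re}. Take $\rho_\ell=\ell^2$ and $H_n=h_nP_\ell$ with $\ell=2^{n+1}$. By \eqref{e:big}, the family $\{\kappa_{H_n,t}\}$ is not uniformly integrable. Deleting the clusters, however, is a trimming that leaves arithmetic progressions, so $T$ is boundedly rationally ergodic.

\end{document}
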